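\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\shf}[1]{\mathscr{#1}}
\newcommand{\io}{\mathscr{I}_0}
\newcommand{\ox}{\mathcal O_X}
\newcommand{\Db}{\mathrm{D}^{b}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\IT}{IT}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\title[A Short Proof of the Reider-Type Criterion]{Syzygies of Polarized Abelian Surfaces:\\ A Short Proof of the Reider-Type Criterion}
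\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an ample line bundle on a complex abelian surface. Li, Song and Wang proved that, for $p\geq1$ and $L^2>2(p+2)^2$, Property $N_p$ holds exactly when every elliptic curve has $L$-degree greater than $p+2$. They proved the same for $p=0$ and $L^2\geq14$, apart from squares of $(1,2)$-polarizations. We give a short proof of the whole statement. One Fourier--Mukai transform and Mukai's lemma take the place of Bridgeland stability, and the required vanishing is read off from the signature of a Hermitian form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $L$ be an ample line bundle on an abelian surface, with $L^2\geq10$. By Reider's theorem \cite{Reider88}, only an elliptic curve of degree one can cause $L$ to have base points, and only an elliptic curve of degree at most two can keep $L$ from being very ample. Li, Song and Wang showed that elliptic curves govern the higher syzygies in the same way. Our aim is to give a simpler proof of their result \cite[Theorem~1.1]{LSW26}.

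\begin{theorem}[Li--Song--Wang]\label{thm:main}
Let $(X,L)$ be a polarized complex abelian surface with $L^2=2d$, and fix an integer $p\geq0$. Assume that
\begin{equation}\label{eq:range}
d\geq7\quad\text{if }p=0,\qquad\qquad d\geq(p+2)^2+1\quad\text{if }p\geq1,
\end{equation}
and consider the two conditions:
\begin{itemize}
\item[(i)] Property $N_p$ holds for $L$;
\item[(ii)] $L\cdot E>p+2$ for every elliptic curve $E\subseteq X$.
\end{itemize}
If $p=0$ and $L\simeq M^{\otimes2}$, where $M^2=4$ and $|M|$ is free of fixed components, then \textup{(ii)} is true and \textup{(i)} is false. In all other cases \textup{(i)} and \textup{(ii)} are equivalent.
\end{theorem}

K\"uronya--Lozovanu \cite{KL19} proved that (ii) is necessary, and that it is sufficient for $d\geq\frac52(p+2)^2$. Ito \cite{Ito18} lowered the bound to $d>2(p+2)^2$. Rojas \cite{Rojas22} reached \eqref{eq:range} when $L^2$ divides the degree of every curve.

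Let $\io$ be the ideal sheaf of the origin. Jiang--Pareschi \cite{JP20} and Caucci \cite{Caucci20} showed that Property $N_p$ holds when the $\mathbb Q$-twisted sheaf $\io\langle\frac1{p+2}L\rangle$ is $\IT(0)$; see \S\ref{subsec:Np}. The difficulty in Theorem~\ref{thm:main} is that this can fail even under (ii). The next statement describes what happens then.

\begin{theorem}\label{thm:three}
Let $(X,L)$ be a polarized abelian surface with $L^2=2d$, and let $n$ be a positive integer with $d>n^2$. At least one of the following holds:
\begin{itemize}
\item[(a)] $\io\langle\frac1nL\rangle$ is $\IT(0)$;
\item[(b)] some elliptic curve $E\subseteq X$ has $L\cdot E\leq n$;
\item[(c)] there are an integer $r\geq2$, a class $C\in\NS(X)$ and an exact sequence
\begin{equation}\label{eq:resolution}
0\longrightarrow\shf G\longrightarrow\shf F\longrightarrow\io\longrightarrow0
\end{equation}
in which $\shf F$ and $\shf G$ are semihomogeneous bundles of ranks $r$ and $r-1$, both with first Chern class $-C$. Moreover, $C^2=2r(r-1)$, and the classes $C$ and $\frac1nL-\frac1rC$ are ample.
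\end{itemize}
\end{theorem}

The sequence \eqref{eq:resolution} in this generality, and the idea of using it to compute syzygies, are due to Li--Song--Wang \cite[Proposition~4.3 and Section~6]{LSW26}; for Picard rank one see \cite{Rojas22,Ito26}. What we change is the construction of the sequence and the passage from it to Property $N_p$.

\subsection{Outline of the proofs}
In \cite{LSW26}, the sequence \eqref{eq:resolution} comes from a wall for $\io$ in the space of Bridgeland stability conditions. That route relies on the deformation and large-volume theorems, and on the comparison with cohomological rank functions of Lahoz--Rojas \cite{LR23}. We use none of these. If (a) fails, the Fourier--Mukai transform of $\io\langle\frac1nL\rangle$ has two nonzero cohomology sheaves, and they cut $\io$ into two pieces. Since $\Ext^1(\io,\io)$ has dimension four, Mukai's lemma leaves each piece a two-dimensional space of self-extensions. A sheaf of positive rank with so few self-extensions is semihomogeneous, and Theorem~\ref{thm:three} follows.

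This step has close precedents. Yoshioka \cite{Yoshioka09} showed that when the transform of a general stable sheaf is not a sheaf, it is built from two semihomogeneous ones; see also \cite{YY13}. Lahoz \cite{Lahoz26} and Polishchuk \cite{Polishchuk26} recently combined Mukai's lemma with the absence of rigid objects in order to study cohomological rank functions.

In case (c) we compute syzygies on a self-product of $X$, as in \cite{Green84,LPP11}. Box products of \eqref{eq:resolution} resolve the relevant sheaf by semihomogeneous bundles. Their slopes are Hermitian forms, which we diagonalize by completing squares. The index theorem then reduces Property $N_p$ to the single elementary inequality \eqref{eq:key}. This replaces the transformed bundles, the Schur complex and the polynomial estimates of \cite[Sections~6--7]{LSW26}. The three numerical cases that are treated separately there, by means of the index theorem, are covered by the same computation as all the others.

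\vspace{5pt}

\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} states the results we quote and proves three standard lemmas. Theorem~\ref{thm:three} is proved in Section~\ref{sec:resolution}. Section~\ref{sec:vanishing} deals with case (c), and Section~\ref{sec:proof} finishes the proof of Theorem~\ref{thm:main}.

\vspace{5pt}

\noindent\textbf{Conventions.} The ground field is $\mathbb C$, and $(X,L)$ is always a polarized abelian surface with $L^2=2d$. On an abelian variety, $t_x$ is translation by $x$ and $\mu_b$ is multiplication by $b$. We regard rational N\'eron--Severi classes as Hermitian forms on the tangent space, so that ample means positive definite and nef means positive semidefinite. Recall that the intersection form of $X$ is even, that curves on $X$ are nef, and that none of them is rational. In particular, the components of an effective divisor of square zero are elliptic curves.

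\section{Preliminaries}\label{sec:prelim}

\subsection{Fourier--Mukai transforms and two criteria for Property \texorpdfstring{$N_p$}{Np}}\label{subsec:Np}
Let $\Phi\colon\Db(X)\to\Db(\widehat X)$ be the transform defined by the Poincar\'e bundle. By \cite[Theorem~2.2 and (3.1)]{Mukai81}, it is an equivalence, $\Phi^{-1}$ takes sheaves to complexes with cohomology in degrees $-2,-1,0$, and $\Phi(t_x^*\shf E)$ is a twist of $\Phi(\shf E)$ by a line bundle. One says that $\io\langle\frac1nL\rangle$ is $\IT(0)$ if $\Phi(\mu_n^*\io\otimes L^{\otimes n})$ is concentrated in degree zero.

Property $N_p$ means that $\bigoplus_{h\geq0}H^0(L^{\otimes h})$ is a quotient of $\Sym H^0(L)$ and that, for $1\leq i\leq p$, the $i$-th term of its minimal free resolution is generated in degree $i+1$. We write $M_L$ for the kernel of the evaluation map $H^0(L)\otimes\ox\to L$. The first criterion below is classical; see for instance \cite[Proposition~4.1]{Caucci20}.

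\begin{proposition}\label{prop:green}
Suppose that $L$ is globally generated and that $H^1(M_L^{\otimes k}\otimes L^{\otimes h})=0$ whenever $1\leq k\leq p+1$ and $h\geq1$. Then Property $N_p$ holds for $L$.
\end{proposition}

\begin{theorem}[{\cite[Theorem~1.1 and Lemma~3.3]{Caucci20}}]\label{thm:caucci}
If $p\geq0$ and $\io\langle\frac1{p+2}L\rangle$ is $\IT(0)$, then Property $N_p$ holds for $L$.
\end{theorem}

\subsection{Semihomogeneous bundles}
Let $A$ be an abelian variety and $\delta\in\NS(A)_{\mathbb Q}$. We call a vector bundle $\shf E$ on $A$ \emph{semihomogeneous of slope $\delta$} if, for some $b\geq1$, the bundle $\mu_b^*\shf E$ is a successive extension of line bundles of class $\mu_b^*\delta=b^2\delta$. These are the bundles studied in \cite{Mukai78}, but we need only this description of them. It gives $\ch(\shf E)=\rk(\shf E)\exp(\delta)$. Since $b$ may be replaced by any multiple, it also shows that duals, tensor products and pullbacks by homomorphisms are again semihomogeneous, with the evident slopes.

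\begin{lemma}\label{lem:index}
Let $\shf E$ be semihomogeneous of slope $\delta$. If $H^0(\shf E)\neq0$, then $\delta$ is nef. If $\delta$ has at most $j$ nonpositive eigenvalues, then $H^i(\shf E)=0$ for all $i>j$.
\end{lemma}

\begin{proof}
The group $H^i(\shf E)$ is a direct summand of $H^i(\mu_b^*\shf E)$, so we may assume that $\shf E$ is a line bundle. Both claims are then the Mumford--Kempf vanishing theorem \cite[Theorem~3.4.5]{BL04}.
\end{proof}

\subsection{Self-extensions}
For $\shf E\in\Db(X)$ put $e(\shf E)=\dim\Ext^1(\shf E,\shf E)$. For a sheaf, Riemann--Roch and Serre duality give
\begin{equation}\label{eq:e}
e(\shf E)=2\dim\Hom(\shf E,\shf E)+c_1(\shf E)^2-2\rk(\shf E)\ch_2(\shf E).
\end{equation}
As $\ch(\io)=(1,0,-1)$, we get $e(\io)=4$. The following is Mukai's lemma \cite[Section~2]{Mukai87}, in its form for triangles; compare \cite{HMS08}.

\begin{lemma}\label{lem:mukai}
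Let $\shf A\xrightarrow{i}\shf E\xrightarrow{q}\shf B\xrightarrow{w}\shf A[1]$ be an exact triangle in $\Db(X)$ with $\Hom(\shf A,\shf B)=0$. Then $e(\shf A)+e(\shf B)\leq e(\shf E)$.
\end{lemma}

\begin{proof}
Let $W$ be the space of triples $(a,\varepsilon,b)$ of degree one endomorphisms of $\shf A,\shf E,\shf B$ such that $\varepsilon i=ia$ and $q\varepsilon=bq$. By Serre duality $\Hom(\shf B,\shf A[2])=0$. Hence any pair $(a,b)$ satisfies $aw=0=wb$ and extends to a morphism of triangles. Thus $\dim W\geq e(\shf A)+e(\shf B)$.

If $\varepsilon=0$, then $ia=0$ and $bq=0$. So $a=wa'$ and $b=b'w$ for some $a'\colon\shf A\to\shf B$ and $b'\colon\shf A[1]\to\shf B[1]$, and these vanish by hypothesis. Thus $\dim W\leq e(\shf E)$.
\end{proof}

The next lemma is a variant of \cite[Theorem~5.8]{Mukai78} and \cite[Lemma~15.1]{Bridgeland08}.

\begin{lemma}\label{lem:two}
Every nonzero coherent sheaf $\shf E$ on $X$ has $e(\shf E)\geq2$. If $e(\shf E)=2$ and $\rk(\shf E)>0$, then $\shf E$ is a semihomogeneous vector bundle.
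\end{lemma}

\begin{proof}
We use the trace map and the Atiyah class
\[
\at(\shf E)\in\Ext^1(\shf E,\shf E\otimes\Omega_X)=\Ext^1(\shf E,\shf E)\otimes H^0(\Omega_X);
\]
see \cite[Section~10.1]{HL10}. A coherent sheaf with zero Atiyah class has a connection, so it is locally free. By the theorem of Matsushima and Morimoto \cite{Matsushima59,Morimoto59}, a bundle with a holomorphic connection on $X$ is a successive extension of line bundles in $\Pic^0(X)$.

Let $r=\rk(\shf E)$. If $r=0$, then $\shf E$ is not locally free, so $\at(\shf E)\neq0$. Hence $e(\shf E)$ is positive, and it is even by \eqref{eq:e}.

If $r>0$, the natural map $H^1(\ox)\to\Ext^1(\shf E,\shf E)$ is injective, because its composite with the trace is multiplication by $r$. Hence $e(\shf E)\geq2$. In case of equality the map is bijective, so $\at(\shf E)=\mathrm{id}\otimes\eta$ with $\eta\in H^1(\Omega_X)$. Taking traces gives $\at(\det\shf E)=r\eta$. Since $\mu_r^*\eta=r^2\eta$, the sheaf $\mu_r^*\shf E\otimes(\det\shf E)^{\otimes-r}$ has zero Atiyah class. Therefore $\mu_r^*\shf E$ is a successive extension of line bundles of class $rc_1(\shf E)$.
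\end{proof}

\section{The resolution of \texorpdfstring{$\io$}{I0}}\label{sec:resolution}

\subsection{Truncating the transform}
Fix $n\geq1$ with $d>n^2$. Put $\shf J=\mu_n^*\io$, the ideal sheaf of the $n^4$ points of $X[n]$, and consider the equivalence
\[
\Psi\colon\Db(X)\longrightarrow\Db(\widehat X),\qquad\Psi(\shf E)=\Phi(\shf E\otimes L^{\otimes n}).
\]
We have $H^2(\shf J\otimes L^{\otimes n}\otimes\alpha)=0$ for all $\alpha\in\Pic^0(X)$. So $\Psi(\shf J)$ has at most two cohomology sheaves, $\shf K^0$ and $\shf K^1$, in degrees $0$ and $1$. They satisfy
\begin{equation}\label{eq:rank}
\rk(\shf K^0)\geq\rk(\shf K^0)-\rk(\shf K^1)=\chi(\shf J\otimes L^{\otimes n})=n^2d-n^4>0.
\end{equation}

\begin{lemma}\label{lem:truncation}
There is a coherent sheaf $\shf F$ with a map $f\colon\shf F\to\io$, whose cone we denote by $\shf Q$, such that
\[
\Psi(\mu_n^*\shf F)\simeq\shf K^0,\qquad\Psi(\mu_n^*\shf Q)\simeq\shf K^1[-1],\qquad\Hom(\shf F,\shf Q)=0.
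\]
\end{lemma}

\begin{proof}
Applying $\Psi^{-1}$ to the triangle $\shf K^0\to\Psi(\shf J)\to\shf K^1[-1]$ gives a triangle $\shf F'\to\shf J\to\shf Q'$. The cohomology sheaves of $\shf F'$ lie in degrees $\leq0$, and those of $\shf Q'$ lie in degrees $\geq-1$. By the long exact sequence, $\shf F'$ is a sheaf.

Let $x\in X[n]$. Since $t_x^*L^{\otimes n}\simeq L^{\otimes n}$, the object $\Psi(t_x^*\shf F')$ is a twist of $\shf K^0$ by a line bundle. Sheaves have no negative $\Ext$ groups, so
\begin{equation}\label{eq:orthogonal}
\Hom(t_x^*\shf F',\shf Q'[i])=0\qquad\text{for }i\leq0.
\end{equation}
Hence the map $t_x^*\shf F'\to t_x^*\shf J=\shf J$ has a unique lift $t_x^*\shf F'\to\shf F'$. By uniqueness, the lift for $x=0$ is the identity and the lifts satisfy the cocycle condition. Thus $\shf F'\to\shf J$ is a map of $X[n]$-equivariant sheaves, and it descends along $\mu_n$ to a map $f\colon\shf F\to\io$. Its cone satisfies $\mu_n^*\shf Q\simeq\shf Q'$. Finally, $\Hom(\shf F,\shf Q)$ is a direct summand of $\Hom(\shf F',\shf Q')$, which is zero by \eqref{eq:orthogonal}.
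\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}
\begin{proof}
Suppose that (a) fails, that is, $\shf K^1\neq0$. Then $\shf F$ and $\shf Q$ in Lemma~\ref{lem:truncation} are both nonzero. Put $\shf G=\ker f$ and $\shf T=\coker f$. Lemma~\ref{lem:mukai} applies to the triangles $\shf G[1]\to\shf Q\to\shf T$ and $\shf F\to\io\to\shf Q$, and gives
\[
e(\shf F)+e(\shf G)+e(\shf T)\leq e(\shf F)+e(\shf Q)\leq e(\io)=4.
\]
By Lemma~\ref{lem:two}, exactly one of $\shf G$ and $\shf T$ is nonzero, and both that sheaf and $\shf F$ have $e=2$. In particular $f$ is injective or surjective. Either way $r=\rk(\shf F)$ is positive, so $\shf F$ is a semihomogeneous bundle.

Put $C=-c_1(\shf F)$ and $D=\frac1nL-\frac1rC$. The bundle $\mu_n^*\shf F\otimes L^{\otimes n}$ has slope $n^2D$ and transform $\shf K^0$. Its Euler characteristic $\frac12rn^4D^2$ equals $\rk(\shf K^0)$, so \eqref{eq:rank} yields
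\begin{equation}\label{eq:D}
\frac r2D^2\geq\frac d{n^2}-1>0.
\end{equation}
Since $\rk(\shf K^0)>0$, the twist of this bundle by a general $\alpha\in\Pic^0(X)$ has a nonzero section. So $D$ is nef by Lemma~\ref{lem:index}, and ample by \eqref{eq:D}.

\emph{Case I: $f$ is injective.} Then $r=1$ and $\shf F=\ox(-C)$, where $C$ is an effective divisor through the origin. The inequalities $D\cdot C>0$ and \eqref{eq:D} read
\[
C^2<\frac{L\cdot C}n\leq1+\frac{C^2}2.
\]
Hence $C^2<2$, so $C^2=0$ and $L\cdot C\leq n$. Any component of $C$ is an elliptic curve as in (b).

\emph{Case II: $f$ is surjective.} Then $\shf G$ is a nonzero subsheaf of a vector bundle, so its rank $r-1$ is positive. By Lemma~\ref{lem:two} it is semihomogeneous. The relation $\ch_2(\shf G)=\ch_2(\shf F)+1$ becomes
\[
\frac{C^2}{2(r-1)}=\frac{C^2}{2r}+1,
\]
that is, $C^2=2r(r-1)$. The map $f$ gives a nonzero section of $\shf F^\vee$, so $C$ is nef by Lemma~\ref{lem:index}. As $C^2>0$, it is ample, and (c) holds.
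\end{proof}

\section{The cohomology vanishing}\label{sec:vanishing}

In this section we assume \eqref{eq:range}, put $n=p+2$, and suppose that Theorem~\ref{thm:three}(c) holds. Choose coordinates on the tangent space of $X$ in which $L$ is the standard Hermitian form and $C$ is diagonal, with entries $\gamma_1\leq\gamma_2$. Then
\begin{equation}\label{eq:eigen}
d(\gamma_1+\gamma_2)=L\cdot C,\qquad d\gamma_1\gamma_2=\tfrac12C^2=r(r-1).
\end{equation}
The ampleness statements in (c), together with $r\leq2(r-1)$, give
\begin{equation}\label{eq:small}
0<\frac{\gamma_\nu}r<\frac1n,\qquad0<\frac{\gamma_\nu}{r-1}<\frac2n\leq1\qquad(\nu=1,2).
\end{equation}

\subsection{The numerical estimate}
\begin{lemma}\label{lem:numerical}
Put $u=\gamma_1/r$ and $v=\gamma_1/(r-1)$. Then
\begin{equation}\label{eq:key}
\frac v{1-v}+p\,\frac u{1-u}<1,
\end{equation}
unless $p=0$ and $L\simeq M^{\otimes2}$ with $M^2=4$.
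\end{lemma}

\begin{proof}
Put $s=1/\sqrt{uv}$ and $t=\sqrt{v/u}=\sqrt{r/(r-1)}$. Then $1<t\leq\sqrt2$, and $s\geq\sqrt d>n$ by \eqref{eq:eigen}. Clearing denominators turns \eqref{eq:key} into $2v+(n-1)u<1+nuv$. After multiplication by $s$, this is
\begin{equation}\label{eq:st}
2t+\frac{n-1}t<s+\frac ns.
\end{equation}
The right-hand side increases with $s$ for $s\geq n$. When $r=2$, solving \eqref{eq:eigen} also gives
\begin{equation}\label{eq:ranktwo}
v=\frac4{m+\sqrt{m^2-8d}},\qquad\text{where }m=L\cdot C\in\mathbb Z\text{ and }m\geq\sqrt{8d}.
\end{equation}

\emph{Suppose $p\geq2$.} Then $2t<3\leq n-1$, and \eqref{eq:st} holds because
\[
2t+\frac{n-1}t=n+1-\frac{(t-1)(n-1-2t)}t<n+1<s+\frac ns.
\]

\emph{Suppose $p=1$}, so that $d\geq10$. If $r\geq3$, then $t\leq\sqrt{3/2}$, and \eqref{eq:st} holds because
\[
2t+\frac2t\leq\frac{10}{\sqrt6}<\frac{13}{\sqrt{10}}\leq s+\frac3s.
\]
If $r=2$, then either $m\geq10$ or $(m,d)=(9,10)$. In both cases \eqref{eq:ranktwo} gives $v\leq\frac25$ and $u\leq\frac15$, so the left-hand side of \eqref{eq:key} is at most $\frac23+\frac14<1$.

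\emph{Suppose $p=0$} and \eqref{eq:key} fails, that is, $v=t/s\geq\frac12$. Then $7\leq s^2\leq4r/(r-1)$, so $r=2$. Since $m\geq\sqrt{56}>7$, formula \eqref{eq:ranktwo} forces $m=d=8$. Thus $\gamma_1=\gamma_2=\frac12$, so $L$ has class $2C$, and $C^2=4$. As $\Pic^0(X)$ is divisible, $L$ is the square of a line bundle of class $C$.
\end{proof}

\subsection{The signature computation}
\begin{proposition}\label{prop:vanishing}
If \eqref{eq:key} holds, then $L$ is globally generated and
\[
H^1(M_L^{\otimes k}\otimes L^{\otimes h})=0\qquad\text{for }1\leq k\leq p+1\text{ and }h\geq1.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:small}, the bundles $\shf F\otimes t_x^*L$ and $\shf G\otimes t_x^*L$ have ample slopes. Lemma~\ref{lem:index} and \eqref{eq:resolution} give $H^1(\io\otimes t_x^*L)=0$ for every $x\in X$, so $L$ is globally generated.

\emph{Step 1: Passage to $X^{k+1}$.} Let $q_0,\dots,q_k\colon X^{k+1}\to X$ be the projections. For sheaves $\shf E_1,\dots,\shf E_k$ on $X$, put
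\[
\shf N(\shf E_1,\dots,\shf E_k)=q_0^*L^{\otimes h}\otimes\bigotimes_{i=1}^k\bigl((q_0+q_i)^*L\otimes q_i^*\shf E_i\bigr).
\]
On $X\times X$, the functor $Rq_{0*}$ takes the restriction map from $(q_0+q_1)^*L$ to $X\times\{0\}$ to the evaluation map $H^0(L)\otimes\ox\to L$. Hence $Rq_{0*}\bigl((q_0+q_1)^*L\otimes q_1^*\io\bigr)\simeq M_L$. The K\"unneth formula over $X$ now gives
\[
H^1(X,M_L^{\otimes k}\otimes L^{\otimes h})\simeq H^1\bigl(X^{k+1},\shf N(\io,\dots,\io)\bigr).
\]

The functor $\shf N$ is exact in each variable. So \eqref{eq:resolution} yields a resolution
\[
0\longrightarrow\shf R_k\longrightarrow\cdots\longrightarrow\shf R_0\longrightarrow\shf N(\io,\dots,\io)\longrightarrow0,
\]
where $\shf R_j$ is the direct sum of the bundles $\shf N(\shf E_1,\dots,\shf E_k)$ in which $j$ of the $\shf E_i$ equal $\shf G$ and the rest equal $\shf F$. It is enough to prove that $H^{j+1}(\shf R_j)=0$ for all $j$. Each summand of $\shf R_j$ is semihomogeneous. By Lemma~\ref{lem:index}, we need only check that its slope has at most $j$ nonpositive eigenvalues.

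\emph{Step 2: Completing squares.} In our coordinates this slope is the orthogonal sum of two Hermitian forms $B_1$ and $B_2$ on $\mathbb C^{k+1}$. Fix $\nu\in\{1,2\}$ and put $\lambda_i=\gamma_\nu/\rk(\shf E_i)$, which lies in $(0,1)$ by \eqref{eq:small}. Then
\[
B_\nu=h|z_0|^2+\sum_{i=1}^k\bigl(|z_0+z_i|^2-\lambda_i|z_i|^2\bigr)
=\theta_\nu|z_0|^2+\sum_{i=1}^k(1-\lambda_i)\Bigl|z_i+\frac{z_0}{1-\lambda_i}\Bigr|^2,
\]
where
\[
\theta_\nu=h-\sum_{i=1}^k\frac{\lambda_i}{1-\lambda_i}.
\]
Thus $\theta_1$ and $\theta_2$ are the only diagonal coefficients that can be nonpositive. This settles every $j\geq2$. If $j=1$, then
\[
\theta_1=h-\frac v{1-v}-(k-1)\frac u{1-u}>0
\]
by \eqref{eq:key}. If $j=0$, then $\lambda_i<\frac1{p+2}$ for both values of $\nu$, by \eqref{eq:small}. Hence $\frac{\lambda_i}{1-\lambda_i}<\frac1{p+1}$, and both $\theta_1$ and $\theta_2$ are positive.
\end{proof}

\begin{remark}
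For $j=1$, the estimate in \cite[Lemma~6.3]{LSW26} concerns the sum $\theta_1+\theta_2$, which can be negative. The index theorem asks only that the larger number $\theta_1$ be positive. This is why Lemma~\ref{lem:numerical} has no exceptions for $p\geq1$.
\end{remark}

\section{The proof of the main theorem}\label{sec:proof}

Two known facts remain, and we include their proofs for completeness. The first is \cite[Theorem~4.1]{KL19}. As in that paper, we restrict syzygies to a linear subspace.

\begin{lemma}\label{lem:necessary}
If $d>p+1$ and Property $N_p$ holds for $L$, then $L\cdot E>p+2$ for every elliptic curve $E\subseteq X$.
\end{lemma}

\begin{proof}
Suppose that $\ell=L\cdot E\leq p+2$. An ample line bundle with Property $N_0$ is very ample, so $X\subset\mathbb P^{d-1}$, $\ell\geq3$ and $p\geq1$. Since $h^0(L|_E)=\ell$, a general hyperplane section of $E$ consists of $\ell$ points whose span $\Lambda$ has dimension at most $\ell-2\leq p$. As $X$ is nondegenerate, the scheme $Z=X\cap\Lambda$ has dimension at most one.

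By \cite[Theorem~1.1]{EGHP05}, under Property $N_p$ with $p\geq1$, a section of dimension at most one by a linear space of dimension at most $p$ is $2$-regular. Thus $H^2(\shf I_{Z/\Lambda})=0$ and $H^1(\shf I_{Z/\Lambda}(1))=0$. The first vanishing gives $H^1(\mathcal O_Z)=0$, so any integral curve in $Z$ would be rational. Hence $Z$ is finite. The second bounds its length by $\dim\Lambda+1<\ell$, a contradiction.
\end{proof}

The second fact concerns the exceptional polarizations; see \cite{Ohbuchi93} and \cite[Section~10.1]{BL04}.

\begin{lemma}\label{lem:exception}
Let $L=M^{\otimes2}$ with $M^2=4$. Then Property $N_0$ fails for $L$. Moreover, $|M|$ has a fixed component if and only if some elliptic curve $E$ has $L\cdot E\leq2$, that is, $M\cdot E=1$.
\end{lemma}

\begin{proof}
After a translation, $M$ is symmetric. The involution $-1$ then acts on $L$, trivially on the fibres over its sixteen fixed points. By the holomorphic Lefschetz formula, its trace on both $H^0(L)$ and $H^0(L^{\otimes2})$ is $16/4=4$. The even and odd parts of these spaces therefore have dimensions $(6,2)$ and $(18,14)$. The odd part of $\Sym^2H^0(L)$ has dimension $12<14$, so Property $N_0$ fails.

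If $M\cdot E=1$, every translate of $E$ contains a base point of $|M|$, so the base locus contains a curve. Conversely, suppose that the pencil $|M|$ has a fixed component, and let $P$ be a member of its moving part. Then $h^0(P)=2$ and $P^2\leq M\cdot P\leq3$. Since $P^2=2$ would give $h^0(P)=1$, we have $P^2=0$, and $P$ is a sum of elliptic curves. A single elliptic curve has $h^0=1$, so there are at least two summands. One of them has $M$-degree one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $p=0$ and $L\simeq M^{\otimes2}$ with $M^2=4$. By Lemma~\ref{lem:exception}, (i) is false, and (ii) is true exactly when $|M|$ has no fixed component. This is what the theorem asserts for such $L$, so we exclude this case from now on.

Lemma~\ref{lem:necessary} gives (i)$\Rightarrow$(ii). Assume (ii), and apply Theorem~\ref{thm:three} with $n=p+2$. Case (b) is ruled out. In case (a), Property $N_p$ follows from Theorem~\ref{thm:caucci}. In case (c), Lemma~\ref{lem:numerical} gives \eqref{eq:key}, and Property $N_p$ follows from Propositions~\ref{prop:vanishing} and~\ref{prop:green}.
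\end{proof}

\end{document}
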